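\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathptmx}

\numberwithin{equation}{section}

\def\Hreg{\operatorname{Hreg}}
\def\reg{\operatorname{reg}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\cC{{\mathcal C}}
\def\mm{{\mathfrak m}}
\def\tQ{\tilde{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Hilbert regularity by partial fractions]{Hilbert regularity of graded modules\\ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H(t)=Q(t)/(1-t)^d$ be the Hilbert series of a finitely generated graded module over a standard graded polynomial ring. Bruns, Moyano-Fern\'andez and Uliczka determined the least Castelnuovo-Mumford regularity of a module with this series in terms of the expansions of $Q(1-t)/(1-t)^k$. We give a short, self-contained proof of their theorem, made of one induction on the dimension and one partial fraction decomposition. It merges the cases of the theorem into a single formula and corrects the statement in one borderline case.
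\end{abstract}

\maketitle

\section{Introduction}

The Hilbert series of a graded module $M$ over a polynomial ring does not determine the homological invariants of $M$, but it does bound them. Classical instances are the theorems of Bigatti \cite{Bi} and Hulett \cite{Hu} on Betti numbers. The best bound for the depth was found by Uliczka \cite{U}. The best bound for the Castelnuovo-Mumford regularity is the \emph{Hilbert regularity}, which was determined by Bruns, Moyano-Fern\'andez and Uliczka \cite[Theorems 4.7 and 4.10]{BMU}. Our reference for commutative algebra is Bruns and Herzog \cite{BH}.

The proof in \cite{BMU} has three stages. First a module is replaced by a Hilbert decomposition in the sense of \cite{BKU}, with the help of free submodules and Noether normalizations. (Herzog \cite{H} defines Hilbert regularity through such decompositions.) Then the decomposition is rewritten as an $(n,k)$-boundary presentation, and rules for raising and lowering both parameters are developed. Finally $k$ is lowered step by step until one of three obstructions occurs.

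Bruns and Saremi \cite{BS} later expressed the coefficients of $(0,k)$-boundary presentations by binomial sums, relying on \cite{BMU} for the link with regularity. Related problems were solved by Murai \cite{Mur}, who characterized the Hilbert functions of ideals of bounded regularity, and by Boij and Smith \cite{BoS}, who described the cone of Hilbert functions of modules of bounded regularity generated in degree $0$.

The purpose of this note is a simpler proof of the theorem of \cite{BMU}. Write $H(t)=Q(t)/(1-t)^d$, where $Q\in\ZZ[t]$ after a shift of degrees. Let $q$ be the leading coefficient of $Q$, and set $\tQ(t)=Q(1-t)$. We show that
\begin{equation}\label{eq:intro}
\Hreg H=\max\{\delta_d(\tQ),\rho\},\qquad
\rho:=\begin{cases}
\deg Q-d&\text{if }(-1)^dq>0,\\
\deg Q-d+1&\text{if }(-1)^dq<0,
\end{cases}
\end{equation}
where $\delta_d(\tQ)$ is the least $k\ge0$ for which the first $d$ coefficients of $\tQ(t)/(1-t)^k$ are nonnegative. The statements of \cite{BMU} are read off from this formula in Corollary \ref{cor:BMU}. One of them needs an amendment: the equality $\Hreg H=\delta_d(\tQ)$, asserted there for $\deg Q\le d$, fails for $H=t/(1-t)$. We determine all the exceptions. (Our references to \cite{BMU} are to the arXiv version; we have not compared it with the journal version.)

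Our tool is the \emph{tail} $a_k+a_{k+1}t+\cdots$ of the series $H=\sum a_it^i$. One has $\Hreg H\le k$ exactly when this tail is a polynomial in $1/(1-t)$ with nonnegative coefficients, and this is visible in its partial fraction decomposition. The principal part at $t=1$ accounts for $\delta_d(\tQ)$, and the polynomial part accounts for $\rho$. Since every $k$ is tested directly, we need no transformation rules for presentations and no descent on $k$.

Section \ref{sect:Hreg} relates Hilbert regularity to tails, and Section \ref{sect:pf} computes their partial fractions. The two are combined in Section \ref{sect:ari}. Section \ref{sect:comp} illustrates the resulting computation.

\section{Hilbert regularity and tails}\label{sect:Hreg}

Let $K$ be a field, $R=K[X_1,\dots,X_n]$ with the standard grading, and $\mm=(X_1,\dots,X_n)$. All modules are finitely generated and $\ZZ$-graded. By definition, $\reg N\le k$ means that
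$$
H^i_\mm(N)_j=0\qquad\text{whenever } i+j>k.
$$
For $0\le j\le n$ the module $R_j=R/(X_{j+1},\dots,X_n)$ has regularity $0$ and Hilbert series $1/(1-t)^j$. A series is called \emph{nonnegative} if all its coefficients are. For the rest of the note we fix a nonnegative series
$$
H(t)=\frac{Q(t)}{(1-t)^d}=\sum_{i\ge0}a_it^i,\qquad 0\ne Q\in\ZZ[t],\quad 0\le d\le n.
$$
We do not require $Q(1)\neq0$.

\begin{definition}
(a) The \emph{Hilbert regularity} of $H$ is
$$
\Hreg H=\inf\{\reg N : N \text{ is an $R$-module with } H_N=H\}.
$$

(b) For $k\in\ZZ$, the $k$-th \emph{tail} of a Laurent series $F=\sum_i f_it^i$ is
$$
T_kF=\sum_{i\ge0}f_{k+i}t^i.
$$

(c) We write $\cC$ for the set of finite sums $\sum_{j\ge0}c_j/(1-t)^j$ with $c_j\in\NN=\{0,1,\dots\}$.
\end{definition}

The next lemma is proved by the classical induction on hyperplane sections, as in Mumford \cite[Lecture 14]{Mum}.

\begin{lemma}\label{lem:tail}
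If $\reg N\le k$, then $T_kH_N\in\cC$.
\end{lemma}

\begin{proof}
A field extension changes neither Hilbert series nor regularity, so let $K$ be infinite. We use induction on $\dim N$. The submodule $U=H^0_\mm(N)$ vanishes in degrees $>k$, so $T_kH_U$ is the constant $\dim_KU_k$. This settles the case $N=U$.

Otherwise $N'=N/U$ has positive depth. Choose a linear form $x$ that is a nonzerodivisor on $N'$, and set $N''=N'/xN'$; then $\dim N''<\dim N$. We have $\reg N'\le k$, since $H^0_\mm(N')=0$ and $H^i_\mm(N')\cong H^i_\mm(N)$ for $i>0$. The exact sequences
$$
H^i_\mm(N')_j\to H^i_\mm(N'')_j\to H^{i+1}_\mm(N')_{j-1}
$$
then give $\reg N''\le k$, so $T_kH_{N''}\in\cC$ by induction. From $\dim_KN''_j=\dim_KN'_j-\dim_KN'_{j-1}$ we get $(1-t)T_kH_{N'}=\dim_KN'_{k-1}+T_kH_{N''}$, and hence
\[
T_kH_N=\dim_KU_k+\frac{\dim_KN'_{k-1}+T_kH_{N''}}{1-t}\in\cC.\qedhere
\]
\end{proof}

In particular $\Hreg H\ge0$: the series $T_{-1}H=tH$ vanishes at $t=0$, and no nonzero element of $\cC$ does.

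\begin{proposition}\label{prop:crit}
Let $k\in\NN$. Then $\Hreg H\le k$ if and only if $T_kH\in\cC$.
\end{proposition}

\begin{proof}
The lemma gives one implication. Conversely, let $T_kH=\sum_jc_j/(1-t)^j$ with $c_j\in\NN$. Then
\begin{equation}\label{eq:pres}
H(t)=\sum_{i=0}^{k-1}a_it^i+\sum_{j=0}^d\frac{c_jt^k}{(1-t)^j},
\end{equation}
where no $j>d$ occurs because the pole of $H$ at $1$ has order at most $d$. Therefore the module $\bigoplus_{i=0}^{k-1}R_0(-i)^{a_i}\oplus\bigoplus_{j=0}^dR_j(-k)^{c_j}$, whose regularity is at most $k$, has Hilbert series $H$.
\end{proof}

\begin{remark}
In the language of \cite{BMU}, equation \eqref{eq:pres} is a nonnegative $(0,k)$-boundary presentation. So the criterion itself is due to the authors of \cite{BMU}; see Proposition 2.5, Lemma 4.1 and Corollary 4.2 there. Running the induction on tails produces this presentation at once, without an intermediate decomposition.
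\end{remark}

\section{Partial fractions}\label{sect:pf}

Let $L=\sum_i\ell_it^i\in\ZZ[t]$ be the polynomial part of $H$, that is, the quotient in the division of $Q$ by $(1-t)^d$. Set $s=\deg Q-d$. If $s<0$, then $L=0$. If $s\ge0$, then $L$ has degree $s$ and leading coefficient $\ell_s=(-1)^dq$. For $k\in\NN$ we write
$$
\frac{\tQ(t)}{(1-t)^k}=\sum_{j\ge0}b_j^{(k)}t^j .
$$
Division by $1-t$ forms partial sums, so
\begin{equation}\label{eq:sums}
b_j^{(k+1)}=b_0^{(k)}+\dots+b_j^{(k)}.
\end{equation}

\begin{lemma}\label{lem:pf}
For every $k\in\NN$,
\begin{equation}\label{eq:pf}
T_kH=T_kL+\sum_{j=0}^{d-1}\frac{b_j^{(k)}}{(1-t)^{d-j}}.
\end{equation}
\end{lemma}

\begin{proof}
The rational function
$$
T_kH-T_kL=t^{-k}(H-L)-\sum_{i=0}^{k-1}(a_i-\ell_i)t^{i-k}
$$
has no pole at $0$, as the left hand side shows. The right hand side shows that it vanishes at infinity and has no pole outside $\{0,1\}$. Hence it equals its principal part at $1$, which is the principal part of $t^{-k}H$. It remains to note that $t^{-k}Q(t)=\sum_jb_j^{(k)}(1-t)^j$ near $t=1$, by the definition of the $b_j^{(k)}$.
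\end{proof}

\begin{remark}
The substitution $t\mapsto1-t$, used here and once more below, comes from \cite[Lemma 3.3]{BMU}. The sign of $(-1)^dq$ already enters the computation of the Hilbert regularity of Gorenstein algebras in \cite[Corollary 3.3]{BS}. Partial fractions are a standard device for Hilbert series; see for instance \cite{KMU}, where they serve to realize series by modules.
\end{remark}

\section{Arithmetical description of the Hilbert regularity}\label{sect:ari}

We use two invariants from \cite[Definition 4.4]{BMU}.

\begin{definition}
We set
\begin{align*}
\delta_d=\delta_d(\tQ)&=\inf\{k\in\NN : b_j^{(k)}\ge0\text{ for }0\le j<d\},\\
\delta=\delta(\tQ)&=\inf\{k\in\NN : b_j^{(k)}\ge0\text{ for all }j\ge0\}.
\end{align*}
\end{definition}

Clearly $\delta_d\le\delta$. Moreover $\delta_d$ is finite. Indeed, $H$ is positive on the interval $(0,1)$, hence so is $\tQ$, and the lowest term $ct^r$ of $\tQ$ has $c>0$. Now $b_j^{(k)}=0$ for $j<r$, while for $j\ge r$ it is a polynomial in $k$ with leading term $ck^{j-r}/(j-r)!$.

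Recall from \eqref{eq:intro} that $\rho=s$ if $(-1)^dq>0$, and $\rho=s+1$ otherwise.

\begin{theorem}\label{thm:main}
For every nonnegative series $H(t)=Q(t)/(1-t)^d\neq0$,
$$
\Hreg H=\max\{\delta_d(\tQ),\rho\}=\max\{\delta(\tQ),\rho\}.
$$
\end{theorem}

\begin{proof}
Let $k\in\NN$. By Proposition \ref{prop:crit}, Lemma \ref{lem:pf} and the uniqueness of partial fraction decompositions, $\Hreg H\le k$ holds if and only if
\begin{itemize}
\item[(a)] the integers $b_0^{(k)},\dots,b_{d-1}^{(k)}$ are nonnegative, and
\item[(b)] the polynomial $T_kL=\ell_k+\ell_{k+1}t+\cdots$ is a nonnegative constant.
\end{itemize}
By \eqref{eq:sums}, condition (a) passes from $k$ to $k+1$, so it says that $k\ge\delta_d$. Condition (b) holds for $k>s$, fails for $k<s$, and holds for $k=s$ exactly when $(-1)^dq>0$. So it says that $k\ge\rho$. This proves the first equality.

For the second it suffices to show $\delta\le\Hreg H$. Take $k=\Hreg H$ in \eqref{eq:pres}, replace $t$ by $1-t$, and multiply by $t^d/(1-t)^k$. The result is
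$$
\frac{\tQ(t)}{(1-t)^k}=\sum_{i=0}^{k-1}\frac{a_it^d}{(1-t)^{k-i}}+\sum_{j=0}^dc_jt^{d-j},
$$
which is a nonnegative series.
\end{proof}

For $d=0$ the theorem says $\Hreg H=\deg Q$. For $d>0$ we translate it into the form of \cite[Theorems 4.7 and 4.10]{BMU}. Call $H$ \emph{exceptional} if $\deg Q=d$, the leading coefficient of $\tQ$ is negative, and all other coefficients of $\tQ$ are nonnegative. Since $(-1)^dq$ is the leading coefficient of $\tQ$ when $\deg Q=d$, this means $s=0$, $\rho=1$ and $\delta_d=0$.

\begin{corollary}\label{cor:BMU}
Let $d>0$.
\begin{itemize}
\item[(i)] Suppose that $\deg Q\le d$ or $\delta_d\ge\deg Q$. Then $\Hreg H=\delta=\delta_d$, unless $H$ is exceptional. In that case $\Hreg H=\delta=1$ and $\delta_d=0$.
\item[(ii)] Suppose that $\deg Q>d$ and $\delta_d<\deg Q$. Let $k$ be the least $i$ such that $\delta_d\le i\le\deg Q$ and $a_j=b_{d-1}^{(j+1)}$ for $j=i,\dots,\deg Q$. Then
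$$
\Hreg H=\begin{cases}
k&\text{if }k=\delta_d\text{ or }a_{k-1}<b_{d-1}^{(k)},\\
k-1&\text{if }k>\delta_d\text{ and }a_{k-1}>b_{d-1}^{(k)}.
\end{cases}
$$
\end{itemize}
\end{corollary}

\begin{proof}
Note that $s\le\rho\le s+1\le\deg Q$.

(i) If $\rho\le\delta_d$, the theorem gives $\Hreg H=\delta_d=\delta$. If $\rho>\delta_d$, then $\delta_d<\deg Q$, so $s\le0$ by hypothesis, and $0\le\delta_d<\rho\le s+1$ forces $H$ to be exceptional. For exceptional $H$ the theorem gives $\delta\le\Hreg H=1$, and $\delta\ne0$ since $\tQ$ has a negative coefficient.

(ii) Setting $t=0$ in \eqref{eq:pf} and using \eqref{eq:sums}, we find
$$
a_j-b_{d-1}^{(j+1)}=\ell_j\qquad\text{for all }j\in\NN.
$$
As $L$ has degree $s$, it follows that $k=\max\{\delta_d,s+1\}$. If $k=\delta_d$, then $\rho\le\delta_d$ and $\Hreg H=k$. Otherwise $k-1=s\ge\delta_d$, so $\Hreg H=\rho$. This is $k-1$ or $k$ according as $(-1)^dq=\ell_s=a_{k-1}-b_{d-1}^{(k)}$ is positive or negative.
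\end{proof}

The exception in (i) is missing from the statements in \cite{BMU}. It cannot be omitted:

\begin{example}
Let $H(t)=t/(1-t)$. Then $\deg Q=d=1$ and $\tQ=1-t$, so $\delta_1(\tQ)=0$. But every module with this Hilbert series has a minimal generator of degree $1$, and hence regularity at least $1$.
\end{example}

\section{Computation of the Hilbert regularity}\label{sect:comp}

By Theorem \ref{thm:main} and \eqref{eq:sums}, the part of \cite[Algorithm 5.1]{BMU} that concerns regularity reduces to a single loop. Start with the list of the first $d$ coefficients of $\tQ$, and replace it by the list of its partial sums until no entry is negative. The number of replacements is $\delta_d$, and $\Hreg H$ is the larger of $\delta_d$ and $\rho$. Lemma \ref{lem:pf} and the proof of Proposition \ref{prop:crit} then give a module that attains this value.

\begin{example}
The following series with $d=2$ are those of \cite[Examples 4.8, 5.3 and 5.4]{BMU}, where they illustrate the three ways in which the descent can stop.
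$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c|c}
Q&\tQ&\delta_2&\rho&\Hreg H\\ \hline
1-t+2t^2-2t^3+t^4&1-t+2t^2-2t^3+t^4&1&2&2\\
1-t+t^3&1-2t+3t^2-t^3&2&1&2\\
1-t+2t^2-t^3&1-t^2+t^3&0&2&2
\end{array}
$$
The maximum in Theorem \ref{thm:main} is attained by $\rho=s$ in the first row, by $\delta_2$ in the second, and by $\rho=s+1$ in the third.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bi} A.~M.~Bigatti, \emph{Upper bounds for the Betti numbers of a given Hilbert function.} Comm.\ Algebra {\bf 21} (1993), 2317--2334.

\bibitem{BoS} M.~Boij, G.~G.~Smith, \emph{Cones of Hilbert functions.} arXiv:1404.7341 (2014).

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay Rings}, Rev.\ Ed., Cambridge Studies in Advanced Mathematics, vol.~39. Cambridge University Press, 1998.

\bibitem{BKU} W.~Bruns, C.~Krattenthaler, and J.~Uliczka, \emph{Stanley decompositions and Hilbert depth in the Koszul complex.} J.~Commut.\ Algebra {\bf 2} (2010); arXiv:0909.0686.

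\bibitem{BMU} W.~Bruns, J.~J.~Moyano-Fern\'andez, and J.~Uliczka, \emph{Hilbert regularity of $\ZZ$-graded modules over polynomial rings.} arXiv:1308.2917 (2013); J.~Commut.\ Algebra {\bf 9} (2017), 157--184.

\bibitem{BS} W.~Bruns, H.~Saremi, \emph{Hilbert regularity of Stanley-Reisner rings.} arXiv:1602.00014 (2016).

\bibitem{H} J.~Herzog, \emph{A survey on Stanley depth.} In ``Monomial Ideals, Computations and Applications'', Lecture Notes in Math.~2083, Springer (2013).

\bibitem{Hu} H.~A.~Hulett, \emph{Maximum Betti numbers of homogeneous ideals with a given Hilbert function.} Comm.\ Algebra {\bf 21} (1993), 2335--2350.

\bibitem{KMU} L.~Katth\"an, J.~J.~Moyano-Fern\'andez, and J.~Uliczka, \emph{Hilbert series of modules over positively graded polynomial rings.} arXiv:1402.2588 (2014).

\bibitem{Mum} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface.} Annals of Mathematics Studies, vol.~59. Princeton University Press, 1966.

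\bibitem{Mur} S.~Murai, \emph{Hilbert functions of $d$-regular ideals.} arXiv:math/0611020 (2006).

\bibitem{U} J.~Uliczka, \emph{Remarks on Hilbert series of graded modules over polynomial rings.} Manuscr.\ Math.\ {\bf 132} (2010), 159--168.

\end{thebibliography}

\end{document}
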